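\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathbb D}
\newcommand{\Binf}{B_{\infty}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{A three-point proof that Landau's constant exceeds $0.51$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the locally univalent Bloch constant $\Binf$ and Landau's
constant $L$ satisfy
\[
  L\geq\Binf\geq0.5101 .
\]
This contains the bound of Wikstr\"om, which was obtained from linear
programming certificates on $1179$ coefficient boxes.  We work on one circle
in the image plane.  Each singular point of the inverse function forces the
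hyperbolic density to be large on an arc of this circle, and three Fourier
coefficients of a harmonic majorant limit the total.  If there were no large
schlicht disc, three singular points would exceed the limit.  The numerical
input is a single table of values of elementary functions, printed in the
paper.
\end{abstract}

\maketitle

\section{Introduction}

For $f$ holomorphic on the unit disc $\D$ and $z\in\D$, denote by $r(z,f)$
the largest radius of a disc about $f(z)$ that carries an inverse branch of
$f$ sending $f(z)$ to $z$.  Write $r(f)=\sup_z r(z,f)$, and let $\lambda(f)$
be the inradius of $f(\D)$.  The locally univalent Bloch constant and
Landau's constant are
\[
  \Binf=\inf\{r(f): f\text{ locally univalent},\ f'(0)=1\},\qquad
  L=\inf\{\lambda(f): f'(0)=1\}.
\]
It is classical that $\Binf\leq L$, and that in estimating $\Binf$ one may
assume
\begin{equation}\label{eq:class}
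  f(0)=0,\qquad f'(0)=1,\qquad 0<(1-\abs z^2)\abs{f'(z)}\leq1\quad(z\in\D);
\end{equation}
see Lemma~\ref{lem:reduction}.

Ahlfors~\cite{Ahlfors} proved $L\geq1/2$, Peschl~\cite{Peschl} proved
$\Binf\geq1/2$, and Pommerenke~\cite{Pommerenke} ruled out equality.
Explicit improvements came from Yanagihara~\cite{Yanagihara} and from Chen and
Shiba~\cite{ChenShiba}, who reached $1/2+2\cdot10^{-8}$.  In the other
direction, Rademacher~\cite{Rademacher} showed that $L\leq0.54325\ldots$ and
conjectured equality.  The closest earlier work is that of
Wikstr\"om~\cite{Wikstrom}, who proved $r(f)\geq0.5100305\ldots$ in the
class~\eqref{eq:class}.  He covers the possible low Taylor coefficients of
$\log f'$ by $1179$ boxes and bounds $\abs{f'}$ from below on each of them.
The certificates occupy $3.2$~GB and are checked in interval arithmetic.  We
know of no other proof that $L>0.51$.

We argue in the image plane instead.  There the singular points of $f^{-1}$
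have definite positions, so we need not follow the lift of a ray, compare
source and image angles, or subdivide a set of coefficients.  We also use the
absence of a large schlicht disc as a hypothesis, which produces singular
points where we need them.

Several ingredients are borrowed.  The function $V$ below comes from
Ahlfors' metric~\cite{Ahlfors}.  Lemma~\ref{lem:gradient} is a form of
Peschl's estimate~\cite{Peschl} (see also~\cite{BMY}), and we prove it by the
horodisc argument of Liu and Minda~\cite{LiuMinda}.  Radial continuation of
the inverse is used in~\cite{ChenShiba,Wikstrom}, and discs with a displaced
centre in~\cite{Bonk,Wikstrom}.  Integration against non-negative
trigonometric polynomials is also the source of the moment inequalities
in~\cite{Wikstrom}, where it is done on circles in the source disc.

\begin{theorem}\label{thm:main}
Every $f$ in the class~\eqref{eq:class} has $r(f)\geq0.5101$.  Consequently
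\[
  L\geq\Binf\geq0.5101>0.51 .
\]
\end{theorem}

\subsection*{Plan of the proof}

We put $F=2f$ and suppose that $r(F)<1.0202$.

\begin{enumerate}
\item[(i)] \emph{Lower bound} (Section~\ref{sec:sing}).  If $a$ is a singular
point of $F^{-1}$, the logarithm of the hyperbolic density at $w$ is at least
an explicit function $V(\abs{w-a})$.

\item[(ii)] \emph{Upper bound} (Section~\ref{sec:major}).  On $\abs w=0.9$
the same logarithm has a majorant $H$ whose Fourier coefficients of order at
most two are controlled.  Each singular point thus places a bump under the
graph of $H$.  Section~\ref{sec:bump} estimates the integrals of the bumps.

\item[(iii)] \emph{Two points} (Section~\ref{sec:two}).  There are two nearly
opposite singular points close to the unit circle.  Their bumps use most of
the area under $H$.

\item[(iv)] \emph{A third point} (Section~\ref{sec:three}).  A disc displaced
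at right angles to this pair contains a singular point whose bump does not
fit in the remaining area.
\end{enumerate}

\section{Normalization and singular points}\label{sec:sing}

We begin with the classical reduction~\cite{Landau,Pommerenke}.

\begin{lemma}\label{lem:reduction}
If $r(f)\geq C$ for all $f$ in the class~\eqref{eq:class}, then
$L\geq\Binf\geq C$.
\end{lemma}

\begin{proof}
Let $g$ be locally univalent with $g'(0)=1$, and let $g_t(z)=g(tz)$ with
$0<t<1$.  The function $(1-\abs z^2)\abs{g_t'(z)}$ attains a maximum
$m\geq t$ in $\D$.  Move the maximum point to $0$ by an automorphism of $\D$.
An affine map that divides lengths by $m$ then gives a function
in~\eqref{eq:class}.  Hence $r(g)\geq mC\geq tC$, and so $\Binf\geq C$.

Next let $g$ be any holomorphic function with $g'(0)=1$ and
$\lambda(g)<\infty$.  Take a universal covering $G:\D\to g(\D)$ with
$G(0)=g(0)$.  Then $\abs{G'(0)}\geq1$ by Schwarz's lemma, and
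$\lambda(g)\geq r(G)\geq\Binf$.
\end{proof}

From now on $f$ satisfies~\eqref{eq:class} and $F=2f$.  Define
\[
  \Phi(x)=\begin{cases}x-\log(1+x),&x\geq0,\\ 0,&x\leq0,\end{cases}
  \qquad V(\rho)=\Phi(-\log\rho).
\]
The function $\Phi$ is convex and non-decreasing, and $V$ decreases from
$\infty$ to $0$ on $(0,1]$.  Put
\[
  v(z)=-\log\bigl((1-\abs z^2)\abs{f'(z)}\bigr)\geq0,
\]
and define $\delta(z)\in(0,1]$ by $V(\delta(z))=v(z)$.  Every inverse branch
$\psi$ of $F$ satisfies
\begin{equation}\label{eq:density}
  \frac{2\abs{\psi'}}{1-\abs\psi^2}=e^{v\circ\psi}.
\end{equation}

\begin{lemma}[gradient estimate]\label{lem:gradient}
Along a path $\gamma$ in $\D$, the function $\delta$ changes by at most the
length of $F\circ\gamma$.  Moreover $r(z,F)\geq\delta(z)$ for all $z\in\D$.
\end{lemma}

\begin{proof}
Since $\delta$ is continuous, and smooth where $\delta<1$, the first claim
follows once $\abs{\nabla\delta}\leq\abs{F'}$ is known at each $z_0$ with
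$x=-\log\delta(z_0)>0$.  Map the upper half-plane $\{y>0\}$ onto $\D$ by a
M\"obius map $\mu$ with $\mu(i(1+x))=z_0$.  Choose $\mu$ so that the gradient
of $v\circ\mu$ at $i(1+x)$ is zero or points upward.  As
$1-\abs\mu^2=2y\abs{\mu'}$, we have
\[
  h:=-\log\abs{(F\circ\mu)'}=v\circ\mu+\log y .
\]
Thus $h$ is harmonic and positive on $\{y>1\}$, and Harnack's inequality gives
$\abs{\nabla h}\leq h/(y-1)$ there.  At $i(1+x)$ we have $h=x=y-1$, so
\[
  \abs{\nabla(v\circ\mu)}=\partial_yh-\frac1{1+x}\leq1-\frac1{1+x}=\Phi'(x).
\]
Since $v=\Phi(-\log\delta)$, this says that
$\abs{\nabla(\delta\circ\mu)}\leq e^{-x}=\abs{(F\circ\mu)'}$ at that point.

Suppose now that $\rho=r(z,F)<\delta(z)$, and let $\psi$ be the inverse branch
on the disc of radius $\rho$ about $F(z)$.  Then
$\delta\circ\psi\geq\delta(z)-\rho>0$, so~\eqref{eq:density} is bounded.
Hence $\psi$ extends continuously to the closed disc with values in $\D$.  By
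local univalence it extends to a larger disc, which is a contradiction.
\end{proof}

Because $\delta(0)=1$, there is an inverse branch $\varphi$ of $F$ on
$\abs w<1$ with $\varphi(0)=0$.  Call $a$ a \emph{singular point} if $\varphi$
continues as an inverse branch along $[0,a)$ but not along $[0,a]$.  Let $E$
be the set of singular points.  Radial continuation defines a single-valued
inverse branch on the Mittag-Leffler star, the open set whose complement is
the union of the rays $\{ta:t\geq1\}$, $a\in E$.  Therefore a disc that
contains $0$ and misses $E$ has radius at most $r(F)$.  Also, if $E$ is not
empty, it has a point of least modulus.

\begin{lemma}\label{lem:lower}
If $a\in E$, then $\abs a\geq1$, and $v(\varphi(w))\geq V(\abs{w-a})$ for
$\abs w<1$.
\end{lemma}

\begin{proof}
The first claim is clear.  By Lemma~\ref{lem:gradient}, $\varphi$ extends to
the union of the unit disc and the disc of radius $\delta(\varphi(w))$ about
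$w$.  All points of the segment $[a/\abs a,a]$ are within $\abs{w-a}$ of $w$.
If $\abs{w-a}<\delta(\varphi(w))$, the union would therefore contain $[0,a]$.
So $\delta(\varphi(w))\leq\abs{w-a}$, and we apply $V$.
\end{proof}

\section{A harmonic majorant}\label{sec:major}

\emph{From here on, angles are measured in degrees}, also in $e^{i\theta}$
and as variables of integration.  For $d\geq1$ define the \emph{bump} $p_d$ by
\[
  p_d(u)=\Phi(\Lambda_d(u)),\qquad \Lambda_d(u)=-\log\abs{de^{iu}-0.9}.
\]
It is even in $u$, and non-increasing both in $u\in[0,180]$ and in $d$.  It
vanishes when $\cos u\leq0.45$, in particular for $64\leq\abs u\leq180$.

\begin{lemma}\label{lem:major}
There is a continuous function $H\geq0$ on the circle such that
\begin{equation}\label{eq:under}
  H(\theta)\geq p_{\abs a}(\theta-\arg a)\qquad\text{for every }a\in E,
\end{equation}
and
\begin{equation}\label{eq:moments}
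  \int_0^{360}H\,d\theta=84.42,\qquad
  \int_0^{360}H\sin\theta\,d\theta=0,\qquad
  \int_0^{360}H\cos2\theta\,d\theta\leq43.68 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=0.9e^{i\theta}$ and $\rho=\abs{\varphi(w)}$.
Integrating~\eqref{eq:class} gives $0.9\leq2\artanh\rho$.
Lemma~\ref{lem:gradient} gives $\delta(\varphi(te^{i\theta}))\geq1-t$, so
by~\eqref{eq:density}
\[
  2\artanh\rho\leq\int_0^{0.9}e^{V(1-t)}\,dt=\log(1+\log10).
\]
Hence $0.4218<\rho<0.5352$.  On this interval
\[
  -\log(1-\rho^2)\leq0.2345+0.595\log(\rho/0.45).
\]
Indeed, the left side is convex in $\log\rho$, and its values at the endpoints
are $0.19591\ldots$ and $0.33748\ldots$, against $0.19599\ldots$ and
$0.33766\ldots$ on the right.  By~\eqref{eq:density} we obtain
\[
  v(\varphi(w))\leq H(\theta):=0.2345+\Real G(w),\qquad
  G(w)=\log\bigl(2\varphi'(w)\bigr)+0.595\log\frac{2\varphi(w)}w .
\]
Now $H\geq0$, and~\eqref{eq:under} follows from Lemma~\ref{lem:lower}.

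The function $G$ is holomorphic on $\abs w<1$ because $\varphi$ is injective.
Expanding~\eqref{eq:class} at $0$ shows that $f'(z)=1+c_2z^2+O(z^3)$ with
$\abs{c_2}\leq1$.  Therefore $2\varphi(w)=w-c_2w^3/12+O(w^4)$, and
\[
  G(w)=-\Bigl(\frac14+\frac{0.595}{12}\Bigr)c_2w^2+O(w^3).
\]
This gives~\eqref{eq:moments}, since $360\cdot0.2345=84.42$ and
$180\cdot0.81\cdot(\frac14+\frac{0.595}{12})<43.68$.
\end{proof}

\section{Integrals of the bumps}\label{sec:bump}

This section concerns only the explicit functions $p_d$.  Put
$\vartheta_d(u)=\arg(de^{iu}-0.9)\in[0,180]$ for $0\leq u\leq180$.  By a
\emph{weight} we mean a non-negative, non-increasing function on $[0,64]$.

\begin{lemma}[convexity]\label{lem:convex}
For every weight $k$ and all $d,d_0\geq1$,
\begin{equation}\label{eq:support}
  \int_0^{64}kp_d\,du\geq\int_0^{64}kp_{d_0}\,du
   -\log\frac d{d_0}\int_0^{64}k\,\Phi'(\Lambda_{d_0})\,d\vartheta_{d_0}.
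\end{equation}
In particular, the left side is a convex function of $\log d$.
\end{lemma}

\begin{proof}
By the Cauchy--Riemann equations, the derivative of $\int_0^U\Lambda_d\,du$
with respect to $\log d$ is $-\vartheta_d(U)$, and this increases with $d$.
So the integral is convex in $\log d$.  Any weight $m$ is a positive mixture
of indicator functions of intervals $[0,U]$, and hence
\begin{equation}\label{eq:logsupport}
  \int_0^{64}m\,(\Lambda_d-\Lambda_{d_0})\,du
  \geq-\log\frac d{d_0}\int_0^{64}m\,d\vartheta_{d_0}.
\end{equation}
Take $m=k\,\Phi'(\Lambda_{d_0})$ and use
$p_d\geq p_{d_0}+\Phi'(\Lambda_{d_0})(\Lambda_d-\Lambda_{d_0})$.
\end{proof}

For $0\leq x\leq180$ write
\[
  J(x)=\int_0^xp_1\,du,\qquad T(x)=\int_x^{180}p_1\,du .
\]
Then $J$ is concave, and $T$ is convex and non-increasing.

\begin{lemma}[numerical bounds]\label{lem:num}
Let $d,d'\geq1$.
\begin{enumerate}
\item[\textup{(a)}] If $d+d'\leq2.042$ and $\bar p=(p_d+p_{d'})/2$, then
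\[
  \int_0^{21}\bar p\geq13.25,\quad \int_0^{30}\bar p\geq15.26,\quad
  \int_0^{64}\bar p\geq16.78,\quad \int_0^{64}\bar p\cos^2u\,du\geq15.43 .
\]
\item[\textup{(b)}] We have $\int_0^{64}(p_1-p_d)\leq66\log d$, and
\[
  \int_{-12}^{60}p_d\geq27.28-83.4\log d,\qquad
  \int_{-24}^{39}p_d\geq27.38-66.4\log d .
\]
\item[\textup{(c)}] We have $J(2.9)\geq3.13$, $J(5.7)\geq5.81$ and
$J(11)\geq9.76$.  With $k_0(u)=\cos^2(u+5.3)$,
\[
  \int_0^{64}p_1(u)\cos^2(u+22)\,du\geq12.02,\qquad
  \int_0^{64}p_1\abs{k_0'}\,du\leq0.2 .
\]
\item[\textup{(d)}] The function $T$ has the upper bounds
\[
\begin{array}{c|ccccccccc}
 x&10&18&21&22&29&30&33&41&51\\ \hline
 T(x)\leq&9.04&4.83&3.77&3.48&1.83&1.65&1.20&0.45&0.07
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use sums over the cells $I_j=[3j,3j+3]$, each of which errs in a known
direction.  The mean of $\cos u$ on $I_j$ is
$\gamma_j=\frac{60}\pi(\sin(3j+3)-\sin3j)$.  Put
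\begin{gather*}
  x_j(d)=-\tfrac12\log(d^2+0.81-1.8d\gamma_j),\qquad
  \Delta_j(d)=\vartheta_d(3j+3)-\vartheta_d(3j),\\
  P_j(d)=\Phi(x_j(d)),\qquad M_j(d)=\Phi'(x_j(d))\Delta_j(d),\qquad
  M_j^+=\Phi'(\Lambda_1(3j))\Delta_j(1).
\end{gather*}
The values needed are in Table~\ref{tab:values}.  The constants in the lemma
leave room for the rounding of its entries.

\begin{table}[ht]
\centering\small
\caption{The values used in Lemma~\ref{lem:num}.  Those of $p_1$ and $P_j$ are
rounded to four decimals, and the last three columns are within $0.001$.
Blank entries are not needed.}\label{tab:values}
\begin{tabular}{rrrrrrrrr}
\toprule
$3j$&$p_1(3j)$&$P_j(1)$&$P_j(1.021)$&$P_j(1.1)$&$P_j(1.25)$
 &$M_j^+$&$M_j(1.1)$&$M_j(1.25)$\\
\midrule
 0&1.1079&1.0804&.9578&.6434&.3299&19.488&9.949&5.438\\
 3&1.0316& .9519&.8638&.6054&.3176&13.684&8.773&5.157\\
 6& .8745& .7914&.7345&.5427&.2949& 8.508&7.090&4.671\\
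 9& .7184& .6477&.6101&.4705&.2653& 5.482&5.507&4.083\\
12& .5865& .5288&.5024&.3992&.2320& 3.791&4.247&3.485\\
15& .4785& .4316&.4121&.3336&.1980& 2.793&3.309&2.932\\
18& .3904& .3519&.3368&.2754&.1651& 2.164&2.620&2.446\\
21& .3178& .2861&.2739&.2247&.1346& 1.742&2.108&2.030\\
24& .2577& .2313&.2213&.1811&.1070& 1.440&1.720&1.679\\
27& .2076& .1855&.1771&.1438&.0828& 1.214&1.418&1.381\\
30& .1656& .1472&.1401&.1122&.0620& 1.037&1.177&1.129\\
33& .1305& .1151&.1090&.0856&.0444&  .891& .978& .910\\
36& .1011& .0883&.0831&.0635&.0301&  .768& .811& .719\\
39& .0767& .0661&.0617&.0454&     &  .661& .665&\\
42& .0566& .0479&.0442&.0308&     &  .563& .536&\\
45& .0401& .0332&.0301&.0194&     &  .474& .419&\\
48& .0270& .0216&.0191&.0108&     &  .390& .310&\\
51& .0168& .0127&.0109&.0049&     &  .310& .208&\\
54& .0093& .0064&.0051&.0014&     &  .232& .110&\\
57& .0041& .0023&.0016&.0000&     &  .156& .015&\\
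60& .0011& .0003&.0001&     &     &  .081&     &\\
63& .0000&      &     &     &     &  .006&     &\\
\bottomrule
\end{tabular}
\end{table}

By Jensen's inequality, the means of $\Lambda_d$ and $p_d$ on $I_j$ are at
least $x_j(d)$ and $P_j(d)$.  Chebyshev's integral inequality then gives, for
every weight $k$,
\begin{equation}\label{eq:cells}
  \int_0^{64}kp_d\,du\geq\sum_{j\leq20}P_j(d)\int_{I_j}k\,du .
\end{equation}

(a) As $\sqrt{dd'}\leq1.021$, Lemma~\ref{lem:convex} gives
$\int k\bar p\geq\int kp_{1.021}$.  To three decimals, the four
sums~\eqref{eq:cells} are $13.253$, $15.270$, $16.785$ and $15.438$.

(b) The first bound is~\eqref{eq:support} with $k=1$ and $d_0=1$, because
$\sum M_j^+<65.9$.  For the other two, use the tangent to $\Phi$ at
$x_j(d_0)$ on each $I_j$, and apply~\eqref{eq:logsupport} to the step function
$m$ with values $\Phi'(x_j(d_0))$ for $j<n$ and $0$ afterwards.  The result is
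\[
  \int_0^{3n}p_d\,du\geq3\sum_{j<n}P_j(d_0)-\log\frac d{d_0}\sum_{j<n}M_j(d_0).
\]
For $d_0=1.1$, the right sides with $n=4$ and $n=20$ add up to
$19.368-83.29\log(d/1.1)$, to the digits shown.  For $d_0=1.25$, those with
$n=8$ and $n=13$ add up to $12.603-66.30\log(d/1.25)$.

(c) The four sums~\eqref{eq:cells} are $3.133$, $5.811$, $9.766$ and
$12.027$.  The last integral is at most
$\sum_jp_1(3j)\bigl(k_0(3j)-k_0(3j+3)\bigr)<0.191$.

(d) The function $\Lambda_1$ is convex where $\cos u\leq1.8/1.81$, so $p_1$ is
convex on $[9,180]$.  The trapezoidal rule therefore bounds $T(3j)$ from above
for $j\geq3$.  Between these points we interpolate linearly, which is
permitted because $T$ is convex.
\end{proof}

\section{Two singular points}\label{sec:two}

Put $R=1.0202$.  In this section and the next we assume that $r(F)<R$.  Then
\begin{equation}\label{eq:cover}
  \text{every closed disc of radius $R$ with centre in $\D$ meets $E$.}
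\end{equation}
We may rotate $E$ or reflect it in the imaginary axis, by passing to
$e^{i\alpha}f(e^{-i\alpha}z)$ or $-\overline{f(-\bar z)}$.

\begin{lemma}\label{lem:pair}
There are $a,b\in E$ with $\abs a+\abs b\leq2.042$ that subtend an angle of at
least $42$ degrees at the origin.
\end{lemma}

\begin{proof}
The set $E_0=\{x\in E:\abs x\leq R\}$ is not empty.  If two of its points
subtend an angle of at least $42$, we are done.  Otherwise rotate $E_0$ to
lie within $21$ degrees of the negative real axis.  Let $a\in E_0$ have least
modulus, and put $t=1.0218-\abs a\in(0,0.0218]$.  For $x\in E_0$,
\[
  \abs{x-t}\geq\abs x+t\cos21\geq1.0218-0.07t>R .
\]
By~\eqref{eq:cover} there is $b\in E$ with $\abs{b-t}\leq R$, and
$b\notin E_0$.  Thus $\abs b>\abs{b-t}$, so $\Real b>0$ and the angle between
$a$ and $b$ exceeds $69$.  Finally $\abs a+\abs b\leq\abs a+t+R=2.042$.
\end{proof}

Rotate so that $\arg b=-\omega$ and $\arg a=180+\omega$ with
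$0\leq\omega\leq69$, and take $H$ from Lemma~\ref{lem:major}.  Put
\begin{gather*}
  q(\theta)=H(\theta)-p_{\abs b}(\theta+\omega)-p_{\abs a}(180-\theta+\omega),\\
  \tau=\min(\omega/11,1),\qquad Q(\omega)=2.33+56.4\sin^2\omega .
\end{gather*}

\begin{lemma}[the remaining area]\label{lem:rest}
We have $\omega<16.3$ and $q\geq0$.  Moreover
\begin{equation}\label{eq:rest}
  \int_0^{180}q\,d\theta\leq9.82+7.5\tau,\qquad
  \int_0^{360}q\cos^2\theta\,d\theta\leq Q(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\sin\omega$ and $\bar p=(p_{\abs a}+p_{\abs b})/2$.  We
use~\eqref{eq:moments} and Lemma~\ref{lem:num}(a) throughout.  If
$U\leq90-\omega$, the arcs of half-width $U$ about $\arg a$ and $\arg b$ do
not overlap.  By~\eqref{eq:under},
\[
  84.42=\int_0^{360}(1-\sin\theta)H\,d\theta
  \geq4\int_0^U(1+\sigma\cos u)\,\bar p(u)\,du .
\]
For $\sigma\geq0.7$ and $U=21$, the right side is at least
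$4\cdot13.25\,(1+0.7\cdot0.93)>87$.  For $0.45\leq\sigma\leq0.7$ and $U=30$,
it is at least $4\cdot15.26\,(1+0.45\cdot0.866)>84.8$.  Hence $\sigma<0.45$.
The two bumps then have disjoint supports, so $q\geq0$.  Taking $U=90-\omega$
and using $\cos u\geq\cos^2u$ gives $84.42\geq67.12+61.72\sigma$, whence
$\omega<16.3$.

The mean of $\cos^2(u+\omega)$ and $\cos^2(u-\omega)$ is
$\sigma^2+(1-2\sigma^2)\cos^2u$.  Integration over the circle therefore gives
\begin{align*}
  \int q&\leq84.42-4\cdot16.78=17.3,\\
  \int q\,(1+\sin\theta)&\leq84.42-4\cdot16.78\,(1-\sigma)=17.3+67.12\sigma,\\
  \int q\cos^2\theta&\leq64.05-4\bigl(16.78\sigma^2+15.43(1-2\sigma^2)\bigr)
   =2.33+56.32\sigma^2 .
\end{align*}
This proves the second bound in~\eqref{eq:rest}, and also the first when
$\omega\geq11$.  For $\omega\leq11$ we have $\sigma\leq0.192\tau$.  Since
$1+\sin\theta+\cos^2\theta\geq2$ on $[0,180]$, adding the last two lines gives
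\[
  \int_0^{180}q\leq9.815+33.56\sigma+28.16\sigma^2\leq9.82+7.5\tau .\qedhere
\]
\end{proof}

\section{The third singular point}\label{sec:three}

Let $s=0.26-0.13\tau$.  By~\eqref{eq:cover} there is a singular point
$c=de^{i\eta}$ with $\abs{c-is}\leq R$; note that $1\leq d<1.29$.  Reflection
in the imaginary axis only exchanges the roles of $a$ and $b$, so we may
assume $\abs\eta\leq90$.  The condition on $c$ gives
\begin{equation}\label{eq:logd}
  \log d\leq\frac{d^2-1}{2d}\leq s\sin\eta+\frac{R^2-1-s^2}{2d}.
\end{equation}
From~\eqref{eq:under} and $\abs a,\abs b\geq1$ we get
\begin{equation}\label{eq:excess}
  q(\theta)\geq p_d(\theta-\eta)-p_1(\theta+\omega)-p_1(180-\theta+\omega).
\end{equation}
The two bounds in~\eqref{eq:rest} now lead to opposite conclusions about
$\eta$.

\begin{lemma}\label{lem:high}
We have $\eta<22$.
\end{lemma}

\begin{proof}
Suppose that $\eta\geq22$.  Maximizing over $s$, and then checking $d=1$ and
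$d=1.29$ by convexity, we find
\[
  \frac{R^2-1-s^2}{2d}+0.18s\leq\frac{0.0205}d+0.0162d<0.037 .
\]
So $\log d\leq0.037+s(\sin\eta-0.18)$ by~\eqref{eq:logd}.

If $\eta\leq42$, integrate~\eqref{eq:excess} over $[\eta-12,\eta+60]$, where
its last term vanishes.  Lemma~\ref{lem:num}(b), together with
$\sin\eta\leq0.051+0.015\eta$ and $\omega\geq11\tau$, shows that
$\int_0^{180}q$ is at least
\[
  G_1(\eta,\tau)=27.28-83.4\bigl(0.037+s(0.015\eta-0.129)\bigr)
   -T(\eta-12+11\tau).
\]
If $\eta\geq42$, integrate over $[\eta-24,\eta+39]$, where the last term costs
at most $T(51)$.  Using $\sin\eta\leq0.33+0.009\eta$, we get the lower bound
\[
  G_2(\eta,\tau)=27.38-66.4\bigl(0.037+s(0.009\eta+0.15)\bigr)
   -T(\eta-24+11\tau)-T(51).
\]
For $\eta\geq75$ we may use $G_2(75,\tau)$ instead, because
$0.33+0.009\cdot75>1$ and $T$ is non-increasing.

Each $G_i$ is concave in $\eta$ and in $\tau$ separately.  It is therefore
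enough to compare it with $9.82+7.5\tau$ at the corners of its rectangle.
Lemma~\ref{lem:num}(d) gives these lower bounds:
\[
\begin{array}{c|cccc|c}
 &G_1(22,\tau)&G_1(42,\tau)&G_2(42,\tau)&G_2(75,\tau)&9.82+7.5\tau\\ \hline
 \tau=0&10.79&11.68&10.90&10.54&9.82\\
 \tau=1&18.24&18.31&18.46&17.66&17.32
\end{array}
\]
Thus $\int_0^{180}q>9.82+7.5\tau$, contrary to~\eqref{eq:rest}.
\end{proof}

\begin{lemma}\label{lem:low}
We have $\eta>22$.
\end{lemma}

\begin{proof}
Suppose that $\eta\leq22$.  The circle $\abs{w-is}=R$ meets the right half of
the unit circle at $e^{i\eta_0}$, where
\[
  \sin\eta_0=\frac s2-\frac{R^2-1}{2s}.
\]
This expression is concave and decreasing in $\tau$, with values
$0.05152\ldots$ at $\tau=0$ and $-0.09195\ldots$ at $\tau=1$.  In that range
$\eta_0\geq57.3\sin\eta_0-0.01$, and so
\begin{equation}\label{eq:eta0}
  -5.3\leq2.9-8.2\tau\leq\eta_0\leq3 .
\end{equation}
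Since $s\sin\eta_0<0.014$ and $0\leq1-1/d\leq\log d$, \eqref{eq:logd} gives
$0.986\log d\leq s(\sin\eta-\sin\eta_0)$.  Hence $\eta\geq\eta_0$ and
$66\log d\leq1.17s(\eta-\eta_0)$.

Integrate~\eqref{eq:excess} against $\cos^2\theta$ over $[\eta,90]$, where its
last term vanishes.  By the first bound in Lemma~\ref{lem:num}(b),
$\int_0^{360}q\cos^2\theta\,d\theta\geq N(\eta)$, where
\[
  N(x)=\int_0^{64}p_1(u)\cos^2(u+x)\,du
   -\int_x^{90}p_1(\theta+\omega)\cos^2\theta\,d\theta-1.17s(x-\eta_0).
\]
We show that $N$ is concave on $[\eta_0,22]$ and exceeds $Q(\omega)$ at both
ends.  This will contradict~\eqref{eq:rest}.  Note that $Q$ is convex on
$[0,16.3]$, with
\begin{equation}\label{eq:Q}
  Q(0)=2.33,\qquad Q(11)<4.39,\qquad Q(16.3)<6.78 .
\end{equation}

\emph{Concavity.}  The first integral in $N$ has the form
$\frac12J(64)+A\cos(2x+\alpha)$ with $A>0$ and $0\leq\alpha\leq128$.  At
$x=22$ it is at least $12.02$, whereas $J(64)\leq10p_1(0)+T(10)<21$.  So
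$\alpha<46$, and this integral is concave on $[-5.3,22]$.

The second integral is convex in $x$ because its integrand is non-increasing.
This is clear for $\theta\geq0$.  For $\eta_0\leq\theta\leq0$, the angle
$u=\theta+\omega$ lies in $[2.9,16.3]$.  As $\Phi'(t)/\Phi(t)\geq1/t$, the
logarithmic derivative of $p_1$, per radian, is then at most
\[
  -\frac{0.9\sin u}{\abs{e^{iu}-0.9}^2\Lambda_1(u)}
  \leq-\frac{0.045}{0.083\cdot2.31}<-0.23 .
\]
That of $\cos^2\theta$ is at most $2\tan5.3<0.19$.

\emph{The right end.}  By Lemma~\ref{lem:num}(c) and~\eqref{eq:eta0},
\[
  N(22)\geq12.02-0.86\,T(22+\omega)-1.17(0.26-0.13\tau)(19.1+8.2\tau).
\]
The last product is at most $5.82$.  The resulting bound
$6.2-0.86\,T(22+\omega)$ is concave in $\omega$, and it exceeds $3.2$ at
$\omega=0$ and $5.1$ at $\omega=11$.  For $\omega\geq11$ the product is less
than $4.16$, so $N(22)\geq12.02-0.86\cdot1.20-4.16>6.82$.  In both ranges
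$N(22)>Q(\omega)$ by~\eqref{eq:Q}.

\emph{The left end.}  Put $\beta=\omega+2.9-8.2\tau$, so that
$0<\beta\leq\eta_0+\omega$.  On $[0,64]$ we have
$\cos^2(u+\eta_0)\geq k_0(u)$.  Integration by parts and
Lemma~\ref{lem:num}(c) give
\begin{align*}
  N(\eta_0)&\geq\int_0^{64}\bigl(p_1(u)-p_1(u+\beta)\bigr)k_0(u)\,du\\
  &=k_0(0)J(\beta)-\int_0^{64}\bigl(J(u+\beta)-J(u)\bigr)\abs{k_0'(u)}\,du
  \geq0.99J(\beta)-0.2\beta ,
\end{align*}
because $J(u+\beta)-J(u)\leq\beta p_1(u)$.  The last expression is concave in
$\omega$ on $[0,11]$ and on $[11,16.3]$.  At $\omega=0$, $11$, $16.3$ we have
$\beta=2.9$, $5.7$, $11$, and its values exceed $2.51$, $4.61$, $7.46$.  So
$N(\eta_0)>Q(\omega)$ by~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:high} and~\ref{lem:low} contradict each other, so the
assumption $r(F)<R$ is false.  Hence $r(f)=r(F)/2\geq0.5101$ for every $f$ in
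the class~\eqref{eq:class}.  Lemma~\ref{lem:reduction} gives
$L\geq\Binf\geq0.5101$.
\end{proof}

\section{The arithmetic and present limitations}

Table~\ref{tab:values} has about $150$ entries, each given by a closed formula
that can be evaluated on a pocket calculator.  They were computed without
software and cross-checked by differencing and against trapezoidal sums on
other grids.  No machine verification is claimed or used.

The radius $0.9$ and the height $s$ were chosen to pass the bound
of~\cite{Wikstrom}, and several inequalities in Section~\ref{sec:three} have
little to spare.  The proof uses only three singular points,
although~\eqref{eq:cover} supplies one for every centre in $\D$.  We have not
determined how much a fuller use of~\eqref{eq:cover} would give.

\end{document}
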